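\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cV}{\mathcal V}

\title{Global regularity for Euler patches in a rough domain: the sharp H\"older threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Euler vortex patches that touch the boundary of a bounded domain are known to stay regular when the domain is $C^4$. We find the exact H\"older regularity of the domain that is needed. For $\beta,\gamma\in(0,1)$, all $C^{1,\gamma}$ patches in all $C^{1,\beta}$ domains remain $C^{1,\gamma}$ for all time if and only if $\beta\ge\gamma$ and $2\beta(1+\gamma)>1$. If in addition $\beta\ge 1/2$, the $C^{1,\gamma}$ norms grow at most double exponentially, for any number of patches.
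\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $D\subset\mathbb R^2$ be a bounded domain. The vorticity $\omega$ of an ideal incompressible fluid confined to $D$ evolves by
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=(-\Delta_D)^{-1}\omega,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\Delta_D$ is the Dirichlet Laplacian. As in \cite{KL}, we use this Biot--Savart law whether or not $D$ is simply connected. The particle trajectories solve
\[
\frac{d}{dt}\Phi_t(x)=u(\Phi_t(x),t),\qquad \Phi_0(x)=x,
\]
and a bounded $\omega$ is called a Yudovich solution if $\omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}$.

We assume only that $D$ is a $C^{1,\beta}$ domain, $0<\beta<1$, that is, $\partial D$ consists of finitely many disjoint simple closed $C^{1,\beta}$ curves. The velocity is then in general no better than $C^\beta$ at $\partial D$. We will see that $\Phi_t$ is nevertheless a well defined homeomorphism of $\overline D$. Our notion of a patch solution is the one used in \cite{KRYZ,KL}.

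\begin{definition}\label{patchdef}
A $C^{1,\gamma}$ patch is a function $\sum_{k=1}^N\theta_k\chi_{\Omega_k}$, where $\theta_k\in\mathbb R\setminus\{0\}$ and $\Omega_k\subseteq D$ are open sets with disjoint closures, each bounded by a simple closed $C^{1,\gamma}$ curve. These curves may touch $\partial D$. We write $\|\Omega_k\|_{C^{1,\gamma}}$ for the norm of a constant speed parametrization of $\partial\Omega_k$ by the unit circle. A Yudovich solution is a global $C^{1,\gamma}$ patch solution if it is a $C^{1,\gamma}$ patch at every time and the norms $\|\Omega_k(t)\|_{C^{1,\gamma}}$ are bounded on bounded time intervals.
\end{definition}

In the whole plane, global regularity of $C^{1,\gamma}$ patches is due to Chemin \cite{Ch}, with another proof by Bertozzi and Constantin \cite{BC}. In smooth domains, Depauw \cite{De} proved global regularity for a patch away from the boundary and local regularity for a patch tangent to it. Dutrifoy \cite{Du} treated tangent patches globally, with a loss in the H\"older exponent. Kiselev, Ryzhik, Yao and Zlato\v{s} \cite{KRYZ} removed this loss in the half plane. Kiselev and Li \cite{KL} then proved global regularity in bounded $C^4$ domains. Their bound is double exponential for one patch or for a symmetric pair in a disk, and triple exponential in general. They also gave an example of double exponential growth, and they noted that the $C^4$ assumption had not been optimized.

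Below $C^{1,1}$ the velocity need not be log-Lipschitz, and even uniqueness is delicate. Lacave and Zlato\v{s} \cite{LZ} and Han and Zlato\v{s} \cite{HZ} proved uniqueness in many rough domains for vorticity that is constant near the boundary. Agrawal and Nahmod \cite{AN} proved it for all bounded vorticities in a class that contains the simply connected $C^{1,\beta}$ domains with $\beta>1/2$. These works do not address the regularity of patches.

We determine exactly the pairs $(\beta,\gamma)$ for which the global regularity theorem of \cite{KL} holds.

\begin{thm}\label{thmA}
Let $\gamma\in(0,1)$, and let $D$ be a bounded $C^{1,\beta}$ domain with $\max\{\gamma,1/2\}\le\beta<1$. For every $C^{1,\gamma}$ patch $\omega_0$ there is a unique Yudovich solution with initial data $\omega_0$, and it is a global $C^{1,\gamma}$ patch solution. The norms $\|\Omega_k(t)\|_{C^{1,\gamma}}$ grow at most double exponentially.
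\end{thm}

\begin{thm}\label{thmB}
Let $\beta,\gamma\in(0,1)$ satisfy
\begin{equation}\label{cond}
\beta\ge\gamma\qquad\text{and}\qquad 2\beta(1+\gamma)>1,
\end{equation}
and let $D$ be a bounded $C^{1,\beta}$ domain. For every $C^{1,\gamma}$ patch $\omega_0$ there is a unique Yudovich solution with initial data $\omega_0$, and it is a global $C^{1,\gamma}$ patch solution. The norms $\|\Omega_k(t)\|_{C^{1,\gamma}}$ grow at most triple exponentially.
\end{thm}

Neither inequality in \eqref{cond} can be relaxed.

\begin{thm}\label{thmC}
Suppose that $\beta,\gamma\in(0,1)$ do not satisfy \eqref{cond}. Then there are a bounded simply connected $C^{1,\beta}$ domain and a single $C^{1,\gamma}$ patch $\omega_0=\chi_{\Omega_0}$ for which no global $C^{1,\gamma}$ patch solution exists.
\end{thm}

\textbf{Remarks}. 1. The choice $\beta=\gamma$, where the domain is only as regular as the patch, is admissible exactly when $\gamma>(\sqrt3-1)/2$.

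2. The second inequality in \eqref{cond} has a simple explanation. A rough boundary slows down the fluid next to it, so that a particle at distance $\eta$ from $\partial D$ can gain about $t\eta^{2\beta}$ on the particles of $\partial D$. The boundary of a $C^{1,\gamma}$ patch can rise to $\eta=\ell^{1+\gamma}$ at distance $\ell$ from a contact point. It folds over this point if the gain exceeds $\ell$.

3. Theorem \ref{thmA} lowers the triple exponential bound of \cite{KL} to the growth seen in the example of that paper. We do not know whether the growth bound of Theorem \ref{thmB} is sharp when $\beta<1/2$.

\medskip
Section 2 contains the basic estimates and the proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section 3, and Theorem \ref{thmC} in Section 4. The appendix derives existence and uniqueness from the a priori bounds. Constants $C,c>0$, and those implied by $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $D,\beta,\gamma$. We rescale time so that $|\omega|\le1$, and we write
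\[
L(s)=1+\log_+\frac1s,\qquad \sigma=\frac{\gamma}{1+\gamma},\qquad x\times y=x_1y_2-x_2y_1 .
\]

\section{The case $\beta\ge1/2$}

The assumption $\beta\ge1/2$ is used only in the last proof of this section.

We first flatten the boundary. Each component of $\partial D$ bounds a simply connected domain of the Riemann sphere that contains $D$. Compose its Riemann map with $z\mapsto e^{i\alpha z}$, where $\alpha>0$ is small. This gives a holomorphic map $S$, periodic in $\xi$, from the strip $\{z=(\xi,\eta):0\le\eta\le7\}$ onto a collar of that component in $\overline D$. We take the collars disjoint. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, $S'$ is $C^\beta$ and does not vanish, up to $\eta=0$. Cauchy's estimates give $|S^{(j+1)}|\lesssim\eta^{\beta-j}$ for $j=1,2,3$ and $0<\eta\le 6$. We call $\eta$ the \emph{height} and $\{\eta=0\}$ the \emph{wall}.

Let $J=|S'|^2$, so that $\Delta J=4|S''|^2$, and define
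\begin{equation}\label{bq}
b(\xi,\eta)=\int_\eta^5J_\xi(\xi,y)\,dy,\qquad
q=b_\xi-J_\eta=4\int_\eta^5|S''(\xi,y)|^2\,dy-J_\eta(\xi,5).
\end{equation}
Put $Q(\eta)=L(\eta)$ if $\beta\ge1/2$, and $Q(\eta)=\eta^{2\beta-1}$ if $\beta<1/2$. For $0<\eta\le5$ and $g\in\{J,1/J,b,b/J\}$ we have
\begin{equation}\label{coef}
|g|\lesssim1,\qquad |\nabla^jg|\lesssim\eta^{\beta-j}\ \ (j=1,2),\qquad |q|+\eta|\nabla q|\lesssim Q(\eta).
\end{equation}
In particular these four functions are $C^\beta$. The function $Q$ is nonincreasing, $\int_0^\eta Q\lesssim\eta Q(\eta)$, and
\begin{equation}\label{Q}
\eta L(\eta)Q(\eta)\lesssim\eta^\beta,\qquad
\Big|\int_\eta^{\eta'}Q\Big|\lesssim|\eta'-\eta|\min\{Q(\eta),Q(|\eta'-\eta|)\}.
\end{equation}

Let $\Psi=\psi\circ S$ and $V=\nabla^\perp\Psi$. Then $-\Delta\Psi=J\omega$, and the trajectories solve $\dot z=v:=V/J$. Let $K=-\frac1{2\pi}\nabla^\perp\log|x|$, and write $\widetilde y=(y_1,-y_2)$. For a point $p$ of the wall, let $B^+=B_4(p)\cap\{\eta>0\}$ and $\cV=K*(J\omega\chi_{B^+})$. Then
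\begin{equation}\label{rep}
V(y)=\cV(y)+\widetilde{\cV(\widetilde y)}+H(y),\qquad \|H\|_{C^2(B_3(p))}\lesssim\|\omega\|_{L^1},
\end{equation}
and $H_2=0$ on the wall. Indeed, the stream function of $H$ is harmonic in $B^+$ and vanishes on the wall, so it extends by reflection, and its $L^1$ norm is $O(\|\omega\|_{L^1})$. Likewise, outside the sets $\{\eta<1/4\}$ the field $u-K*\omega$ has $C^2$ norm $O(\|\omega\|_{L^1})$ in the original coordinates. Hence, for every bounded $\omega$,
\begin{equation}\label{kernel}
|u(x)|\lesssim\int_D\frac{|\omega(y)|}{|x-y|}\,dy .
\end{equation}
From now on $z=(\xi,\eta)$ and $z'=(\xi',\eta')$ are points with heights at most $2$ and $h:=|z'-z|\le1$. The usual log-Lipschitz estimate and \eqref{rep} give
\begin{equation}\label{loglip}
|V(z)|\lesssim1,\qquad |V(z')-V(z)|\lesssim hL(h),\qquad |V_2(z)|\lesssim\eta L(\eta).
\end{equation}

The factor $1/J$ in $v$ is only H\"older continuous. Agrawal and Nahmod \cite{AN} remove it by taking a primitive of $J$ as the tangential coordinate. For $\beta\le1/2$ that change of variables need not be Lipschitz. We use a two-point variant of their idea, the corrected chord
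\[
X=X(z,z')=\Big(\int_\eta^{\eta'}b(\xi,y)\,dy+\int_\xi^{\xi'}J(x,\eta')\,dx,\ \ \eta'-\eta\Big).
\]
It satisfies
\begin{equation}\label{chord}
|X|\approx h,\qquad X=A(z)(z'-z)+O(h^{1+\beta}),\qquad A=\begin{pmatrix}J&b\\0&1\end{pmatrix}.
\end{equation}
Let $U=Av=(V_1+\frac bJV_2,\frac1JV_2)$.

\begin{prop}\label{chordprop}
Let $z(t),z'(t)$ be two trajectories with $\eta'>0$, or with $\eta=\eta'=0$. Then $\dot X=U(z')-U(z)+(E,0)$, where
\[
E=v_1(z)\int_\eta^{\eta'}q(\xi,y)\,dy-v_2(z')\int_\xi^{\xi'}q(x,\eta')\,dx
\]
in the first case, and $E=0$ in the second. Moreover,
\begin{equation}\label{Xdot}
\dot X=\Big(v_1(z)\int_\eta^{\eta'}q(\xi,y)\,dy,\ 0\Big)+O\big(|V(z')-V(z)|+h\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{loglip} and Osgood's lemma, a trajectory neither reaches nor leaves the wall. The formula for $\dot X$ is immediate if both points are on the wall. If $\eta'>0$, then $\dot X_2=U_2(z')-U_2(z)$, and
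\begin{align*}
\dot X_1={}&J(z')v_1(z')+\Big[b(\xi,\eta')+\int_\xi^{\xi'}J_\eta(x,\eta')\,dx\Big]v_2(z')\\
&-b(z)v_2(z)+\Big[\int_\eta^{\eta'}b_\xi(\xi,y)\,dy-J(\xi,\eta')\Big]v_1(z).
\end{align*}
As $b_\xi-J_\eta=q$, the two brackets equal $b(z')-\int_\xi^{\xi'}q(x,\eta')\,dx$ and $-J(z)+\int_\eta^{\eta'}q(\xi,y)\,dy$. This proves the formula.

The second term of $E$ is $O(h)$ by \eqref{Q} and \eqref{loglip}. Let $z_0$ be the lower of the two points, and let $g=1/J$ or $b/J$. Then $|g(z')-g(z)||V_2(z_0)|\lesssim h$ by \eqref{coef} and \eqref{loglip}. Hence $|U(z')-U(z)|\lesssim|V(z')-V(z)|+h$, which gives \eqref{Xdot}.
\end{proof}

By \eqref{Xdot} and \eqref{loglip}, trajectories on the wall are unique. Trajectories in $D$ are unique because $u$ is locally log-Lipschitz there. Since $u$ is bounded, continuous on $\overline D$, tangent to $\partial D$ and divergence free, $\Phi_t$ is an area preserving homeomorphism of $\overline D$, and $\Phi_t^{\pm1}(x)$ are jointly continuous in $(x,t)$.

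\medskip
For the rest of this section and in Section 3, let $\gamma\le\beta$. Let $\Gamma=\bigcup_k\partial\Omega_k$. For $R\ge10$, we say that $\Gamma$ is \emph{$R$-flat} at $z\in\Gamma$ if, with $e$ a unit tangent at $z$,
\[
|e\times(z'-z)|\le R|z'-z|^{1+\gamma}\qquad\text{for all }z'\in\Gamma .
\]
Only points with $|z'-z|<R^{-1/\gamma}$ matter here. Since $S$ is $C^{1,\gamma}$, passing between the original and the collar coordinates changes $R$ by a bounded factor. We record two elementary facts.

\smallskip
(F1) \emph{A $C^{1,\gamma}$ patch solution is $R$-flat everywhere, with $R$ bounded on bounded time intervals.} The lengths of the curves are bounded below because area is conserved, so the unit tangents are uniformly $C^\gamma$ in arc length. By the uniform continuity of $\Phi_t^{\pm1}$, two nearby points of $\Gamma(t)$ are joined by an arc of $\Gamma(t)$ of small diameter. The length of such an arc is comparable to its chord, and the claim follows.

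\smallskip
(F2) \emph{If $\Gamma$ is $R$-flat everywhere, then $\|\Omega_k\|_{C^{1,\gamma}}\le R^C$.} The tangent lines at two points at distance $h$ both make an angle $O(Rh^\gamma)$ with the chord, and hence with each other. So within distance $cR^{-1/\gamma}$ of any of its points, $\Gamma$ is a single graph with small slope. Its total length is therefore $O(R^{1/\gamma})$, and its unit tangent has $C^\gamma$ seminorm $O(R)$.

\smallskip
We call a solution \emph{regular} if it is a global $C^{1,\gamma'}$ patch solution for some $\gamma'>\gamma$ and $\Gamma(t)\subset D$. We will bound the flatness of regular solutions in terms of the initial flatness alone. The appendix shows that this suffices. The following lemma is a localized relative of the geometric estimates in \cite{BC,KRYZ}.

\begin{lemma}\label{taylor}
Let $\Gamma\subset D$, let $z\in\Gamma$ have height $\eta\le1$, and let $0<\rho\le1$. Suppose that $\Gamma$ is $R$-flat at every point of $\Gamma\cap B_\rho(z)$. Let $e$ be a unit tangent at $z$, and put $m=|e_2|$ and $\Lambda=\log(R/\rho)$. Then
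\begin{equation}\label{slope}
m\lesssim(R\eta^\gamma)^{\frac1{1+\gamma}},\qquad |V_2(z)|\lesssim\Lambda\eta .
\end{equation}
Moreover, there is a vector $\partial_eV$ with $|\partial_eV|\lesssim\Lambda$ such that, for $z'\in\Gamma$ and $s=e\cdot(z'-z)$,
\begin{equation}\label{expand}
|V(z')-V(z)|\lesssim\Lambda h,\qquad |V(z')-V(z)-s\,\partial_eV|\lesssim\Lambda Rh^{1+\gamma}.
\end{equation}
At points of $\Gamma$ outside the sets $\{\eta<1/2\}$, \eqref{expand} holds for $u$ in the original coordinates, for $h$ up to a small constant $h_0$.
\end{lemma}

We postpone the proof. For a regular solution, (F1) and \eqref{expand} show that the difference of two nearby trajectories on $\Gamma$ solves a linear equation with bounded coefficients, up to an error of order $h^{1+\gamma}$. Hence each particle of $\Gamma$ carries a tangent vector $w\neq0$, Lipschitz in time, with $\dot w=|w|\partial_ev$ and $e=w/|w|$. Put $Y=A(z)w$.

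Consider two particles $x\ne x'$ of $\Gamma$ with $|x-x'|\le h_0$. Denote their collar coordinates, when defined, by $z,z'$. Let $e_x$ be a unit tangent at $x$ in the original coordinates. Fix a smooth function $0\le\vartheta(\eta)\le1$ that equals $1$ for $\eta\le1/2$, and vanishes for $\eta\ge1$ and outside the collars. Define
\[
F=1+\vartheta F_1+(1-\vartheta)F_2,\qquad
F_1=\frac{|Y\times X|}{|Y||X|^{1+\gamma}},\qquad
F_2=\frac{|e_x\times(x'-x)|}{|x'-x|^{1+\gamma}} .
\]
By \eqref{chord}, $F\approx1+F_2\lesssim|x'-x|^{-\gamma}$. Thus $\sup_{x'}F$ is comparable to the best flatness constant at $x$.

\begin{prop}\label{key}
Suppose that at some time a regular solution is $R$-flat at all points of $\Gamma$ within distance $\rho\le1$ of $x$. Then, if this time lies outside a null set,
\[
|\dot F|\lesssim(\Lambda+\Sigma)R,\qquad \Lambda=\log\frac R\rho,\qquad
\Sigma=mQ(\eta)+\frac1h\Big|\int_\eta^{\eta'}Q\Big| .
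\]
The term $\Sigma$ is omitted when $x$ is outside the sets $\{\eta\le1\}$.
\end{prop}

\begin{proof}
We first estimate $\dot F_1$. Normalize $w=e$ at the given time. By flatness and \eqref{chord},
\begin{equation}\label{XY}
z'-z=se+O(Rh^{1+\gamma}),\qquad X=sY+O(Rh^{1+\gamma}).
\end{equation}

We claim that \eqref{expand} also holds for $U$, with $|\partial_eU|\lesssim\Lambda$. It is enough to consider $gV_2$, where $g=1/J$ or $b/J$. Its derivative $g\,\partial_eV_2+(e\cdot\nabla g)V_2$ is $O(\Lambda)$. With primes denoting values at $z'$, the remainder equals
\[
g\,[V_2'-V_2-s\,\partial_eV_2]+(g'-g)(V_2'-V_2)+V_2\,[g'-g-s\,e\cdot\nabla g].
\]
The first two terms are $O(\Lambda Rh^{1+\gamma})$. The last bracket is $O(h^\beta+h\eta^{\beta-1})$ if $h\ge\eta/2$, and $O(\eta^{\beta-2}h^2+\eta^{\beta-1}Rh^{1+\gamma})$ otherwise. Since $|V_2|\lesssim\Lambda\eta$ and $\gamma\le\beta$, the claim follows.

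Differentiating $Y=Aw$ and using $b_\xi-J_\eta=q$, we get
\[
\dot Y=\partial_eU+(E_0,0),\qquad E_0=q(z)\big(v_1(z)e_2-v_2(z)e_1\big).
\]
Hence $|\dot Y|\lesssim\Lambda+\Sigma$, and \eqref{Xdot} gives $|\dot X|\lesssim(\Lambda+\Sigma)h$. Next,
\[
\frac d{dt}(Y\times X)=\dot Y\times(X-sY)+Y\times(\dot X-s\dot Y).
\]
Since $|Y_2|=m$, Proposition \ref{chordprop} and \eqref{XY} yield
\begin{equation}\label{cross}
\Big|\frac d{dt}(Y\times X)\Big|\lesssim(\Lambda+\Sigma)Rh^{1+\gamma}+m|E-sE_0| .
\end{equation}
Write $E-sE_0=v_1(z)I_1-I_2$, where
\begin{align*}
I_1&=\int_\eta^{\eta'}\big(q(\xi,y)-q(z)\big)\,dy+q(z)(X_2-se_2),\\
I_2&=v_2(z')\int_\xi^{\xi'}q(y,\eta')\,dy-se_1v_2(z)q(z).
\end{align*}

If $h\ge\eta/2$, both terms of $I_2$ are $O(h^{1+\beta})$ by \eqref{Q} and \eqref{loglip}. If $h<\eta/2$, replace in turn $v_2(z')$ by $v_2(z)$, $q(y,\eta')$ by $q(z)$, and $\xi'-\xi$ by $se_1$. As $v_2=U_2$ and $Q(\eta)\lesssim\eta^{\beta-1}$, this gives $|I_2|\lesssim\Lambda\eta^{\beta-1}h^2+Rh^{1+\gamma}$. In both cases $|I_2|\lesssim\Lambda Rh^{1+\gamma}$.

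By \eqref{coef}, \eqref{Q} and \eqref{XY},
\[
|I_1|\lesssim Q(\eta)\big(\min\{|X_2|,X_2^2/\eta\}+Rh^{1+\gamma}\big),\qquad |X_2|\le mh+Rh^{1+\gamma}.
\]
If $m\le Rh^\gamma$, then $|X_2|\le2Rh^{1+\gamma}$. If $m>Rh^\gamma$, we use \eqref{slope} in the form $\eta\gtrsim m(m/R)^{1/\gamma}$ and obtain
\[
\frac{X_2^2}\eta\le\frac{4m^2h^2}\eta\lesssim Rh^{1+\gamma}\Big(\frac{Rh^\gamma}m\Big)^{\frac{1-\gamma}\gamma}\le Rh^{1+\gamma}.
\]
Thus $m|I_1|\lesssim\Sigma Rh^{1+\gamma}$, and the right side of \eqref{cross} is $O((\Lambda+\Sigma)Rh^{1+\gamma})$. Together with $F_1\lesssim R$ and the bounds on $\dot X$ and $\dot Y$, this gives $|\dot F_1|\lesssim(\Lambda+\Sigma)R$.

Outside $\{\eta<1/2\}$, the same computation with $A=I$ and $E=E_0=0$ gives $|\dot F_2|\lesssim\Lambda R$. Finally $|\dot\vartheta|\lesssim1$, so the derivative of the cutoff contributes $O(R)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{taylor}]
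Extend $\omega$ by zero below the wall, and let $z\in\partial\Omega_k$. In Steps 1 and 2 we use rotated coordinates $(x_1,x_2)$ centered at $z$, with the $x_2$ axis along the inner normal of $\Omega_k$. Let $r=(10R)^{-1/\gamma}$. The two sets
\[
Z^\pm=B_r\cap\{\pm x_2>R|x|^{1+\gamma}\}
\]
are convex and do not meet $\Gamma$. Hence $Z^+\subset\Omega_k$, while $Z^-$ lies outside all the patches.

\textbf{Step 1: the slope.} For $d\le r/2$, each of the segments $\{x_1=\pm d,\ |x_2|\le d\}$ joins $Z^-$ to $Z^+$, and so contains a point of $\Gamma$. One of these two points has height at most $\eta-md+CRd^{1+\gamma}$. Heights are nonnegative, so $m\le\eta/d+CRd^\gamma$. The choice $d=(\eta/R)^{1/(1+\gamma)}$ gives the first bound in \eqref{slope}. If this $d$ exceeds $r/2$, that bound is trivial.

\textbf{Step 2: the field $\cV$.} Use \eqref{rep} with $p$ the point of the wall below $z$. We claim that there is a matrix $M$ with $|M|\lesssim\Lambda$ such that
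\begin{equation}\label{free}
|\cV(y)-\cV(0)-My|\lesssim\Lambda R|y|^{1+\gamma}\qquad\text{for }y\notin\textstyle\bigcup_j\Omega_j .
\end{equation}
Let $d=|y|$. For $d\ge r/10$ this follows from the log-Lipschitz bound, for any such $M$. So let $d<r/10$.

Write $J\omega\chi_{B^+}=f_0+f$, where $f_0=J(z)\theta_k\chi_{B_r\cap\{x_2>0\}}$. In $B_r$, the field $K*f_0$ is the sum of a bounded multiple of $((x_2)_+,0)$ and a harmonic field. By scaling, the first and second derivatives of the latter are $O(1)$ and $O(1/r)$ in $B_{r/2}$. We have $(y_2)_+\le Rd^{1+\gamma}$ because $y\notin Z^+$, and $d^2/r\lesssim Rd^{1+\gamma}$. So \eqref{free} holds for $K*f_0$.

The function $f$ is bounded, is supported in $B_5$, and is $O(|x|^\gamma)$ on $Z^\pm$. Therefore
\begin{equation}\label{density}
\int_{B_t}|f|\lesssim t^2\min\{1,Rt^\gamma\}\qquad(t>0).
\end{equation}
In particular $M_f=\int\nabla K(-x)f(x)\,dx$ converges absolutely, and $|M_f|\lesssim\log R$. The square $\Pi=\{|x_1-y_1|<2d,\ |x_2|<2d\}$ contains $B_d(0)$ and $B_d(y)$, and lies in $B_{4d}$. Outside $\Pi$ we have $|K(y-x)-K(-x)-\nabla K(-x)y|\lesssim d^2|x|^{-3}$. Sum \eqref{density} over dyadic annuli, and replace $J$ by $J(z)$ in $\Pi$. This gives
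\[
K*f(y)-K*f(0)-M_fy=J(z)I+O(Rd^{1+\gamma}),
\]
where
\[
I=\int_\Pi K(y-x)\big(\omega-\theta_k\chi_{\{x_2>0\}}\big)\,dx .
\]
The integrand vanishes unless $|x_2|\le\tau:=R(4d)^{1+\gamma}$, and $\tau<d$. Hence $|I|\lesssim\tau L(\tau)\lesssim Rd^{1+\gamma}L(d)$. This proves \eqref{free} unless $4d<\rho$ and $Rd^\gamma$ is below a small constant, which we now assume.

As in Step 1, $\Gamma\cap\Pi$ contains a point $z''$ with $z_1''=y_1$, and a point with first coordinate $y_1+d$. The chord between them has slope $O(Rd^\gamma)$. Since $\Gamma$ is $R$-flat at $z''$, the tangent at $z''$ also has slope $O(Rd^\gamma)$, and $\Gamma\cap\Pi$ lies in the cone
\[
|x_2-z_2''|\le CRd^\gamma|x_1-y_1| .
\]
The parts of $\Pi$ above and below this cone are convex and contain the points $(y_1,\pm d)\in Z^\pm$. So in $\Pi$ the function $\omega-\theta_k\chi_{\{x_2>z_2''\}}$ is supported in the cone. As $|K(y-x)|\le|x_1-y_1|^{-1}$, it contributes $O(Rd^{1+\gamma})$ to $I$. What remains is the integral of $K(y-x)$ over the part of $\Pi$ between the lines $x_2=0$ and $x_2=z_2''$. One of its components vanishes by oddness in $x_1-y_1$. The other is at most $|z_2''|/2\le\tau$ in absolute value, as one sees by integrating first in $x_1$. This proves \eqref{free}.

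\textbf{Step 3: the reflected field.} We return to the coordinates $(\xi,\eta)$. The function $P(y)=\cV(y)-\cV(z)-M(y-z)$ is harmonic below the wall, where it is $O(\Lambda R|y-z|^{1+\gamma})$ by \eqref{free}. Thus $|\nabla^jP|\lesssim\Lambda R\eta^{1+\gamma-j}$ in $B_{\eta/2}(\widetilde z)$ for $j=1,2$, and
\[
|P(\widetilde{z'})-P(\widetilde z)-\nabla P(\widetilde z)(\widetilde{z'}-\widetilde z)|\lesssim\Lambda Rh^{1+\gamma}.
\]
Here we use Taylor's formula if $h<\eta/2$, and we bound each term separately otherwise. We also have
\[
|\nabla\cV(\widetilde z)|\lesssim\Lambda,\qquad |\cV(z)-\cV(\widetilde z)|\lesssim\Lambda\eta .
\]
For $\eta\le r$ this follows from the bounds on $P$. For $\eta>r$ it follows from the standard bounds $CL(\eta)$ and $C\eta L(\eta)$.

Now \eqref{rep} gives $|V_2(z)|\lesssim\Lambda\eta$, and $V(z')-V(z)=M'(z'-z)+O(\Lambda Rh^{1+\gamma})$ with $|M'|\lesssim\Lambda$. This is the second bound in \eqref{expand}, with $\partial_eV=M'e$. The first bound follows from the second if $h\le r$, and from \eqref{loglip} otherwise. The last assertion of the lemma needs only Step 2, with $J=1$.
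\end{proof}

All our a priori bounds come from the following \emph{barrier argument}. For a regular solution, $F$ is continuous on the compact set of pairs with $|x-x'|\le h_0$, with value $1$ on the diagonal. Suppose that $F$ is initially below a large barrier $\mathcal B(t)$, and reaches it for the first time at some pair. Then $0<|x-x'|<h_0$. During a short preceding time interval, $F\ge\mathcal B/2$ for this pair, while $F\le\mathcal B$ for all pairs. We get a contradiction by showing that $\frac d{dt}\log F<\frac d{dt}\log\mathcal B$ almost everywhere on that interval.

Let $\Gamma(0)$ be $R_0$-flat everywhere. The barriers are built from
\[
\lambda(t)=\lambda_0e^{\nu t},
\]
where $\nu$ is large depending on $D,\beta,\gamma$, and $\lambda_0$ is large depending also on $R_0$. The constants $C$ will not depend on $\nu$ or $\lambda_0$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We show that $F<e^\lambda$ for regular solutions. As long as this holds, Proposition \ref{key} applies with $R=Ce^\lambda$ and $\rho=1$. Since $Q=L$, we have
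\begin{equation}\label{logbound}
\min\{1,(Ry^\gamma)^{\frac1{1+\gamma}}\}\,Q(y)\lesssim\log R\qquad\text{for all }y>0 .
\end{equation}
So \eqref{slope} gives $mQ(\eta)\lesssim\log R$. If $|X_2|\le2mh$, the second term of $\Sigma$ is $O(mQ(\eta))$ by \eqref{Q}. Otherwise $|X_2|\le2Rh^{1+\gamma}$, so $|X_2|/h\lesssim\min\{1,(R|X_2|^\gamma)^{1/(1+\gamma)}\}$. In this case the second term is $O(\log R)$ by \eqref{Q} and \eqref{logbound} with $y=|X_2|$.

Thus $\Lambda+\Sigma\lesssim\lambda$, and in the barrier argument $\frac d{dt}\log F\le C\lambda<\nu\lambda=\dot\lambda$. Hence $\Gamma(t)$ is $Ce^{\lambda(t)}$-flat everywhere for all $t$. Proposition \ref{limit} completes the proof.
\end{proof}

\section{General case}

It remains to prove Theorem \ref{thmB} for $\beta<1/2$. Now $Q(\eta)=\eta^{2\beta-1}$, and the argument above bounds $\Sigma$ only by a positive power of $R$, which does not prevent blow up. We will instead show that a thin, shrinking layer along the wall remains regular no matter how irregular the patch becomes above it. Set
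\[
\kappa=2\beta-1+\sigma=2\beta-\frac1{1+\gamma},\qquad
\delta=e^{-\lambda},\qquad W=\delta^{-\kappa},\qquad \varepsilon=\delta^{1/\kappa}.
\]
By \eqref{cond}, $0<\kappa<1/2$. Throughout this section the solution is regular.

The first estimate keeps the higher parts of $\Gamma$ in the layer from moving over much lower ones.

\begin{lemma}\label{coarse}
For all $t\ge0$ and $z,z'\in\Gamma(t)$ with $\eta,\eta'\le\delta$ and $h\le1$,
\[
G:=\frac{\eta'}{\eta+|X|^{1+\gamma}}<W\qquad\text{and}\qquad |v_2(z)|\lesssim\lambda\eta .
\]
\end{lemma}

\begin{proof}
At $t=0$, \eqref{slope} and Young's inequality give $\eta'\le\eta+mh+CR_0h^{1+\gamma}\lesssim R_0(\eta+h^{1+\gamma})$. So $G<W$ initially.

Suppose that $G\le W$ for all such pairs at some time. Let $z\in\Gamma$ with $\eta\le\delta$, and let $p=(\xi,0)$. We claim that
\begin{equation}\label{lip}
|V(y)-V(p)|\lesssim\lambda\,(|y-p|+\eta)\qquad\text{for }y\in B_2(p),\ y_2\ge0 .
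\end{equation}
The set $\{x\in B_\delta(p):x_2>CW(\eta+|x-p|^{1+\gamma})\}$ is convex and does not meet $\Gamma$. So $\omega$ equals a constant $\theta\in[-1,1]$ on it. Write $J\omega\chi_{B^+}=J(p)\theta\chi_{B^+}+f$. In \eqref{rep}, the first term and its reflection produce a Lipschitz field in $B_3(p)$, since their stream function differs from $-\frac12J(p)\theta x_2|x_2|$ by a bounded harmonic function in $B_4(p)$. For the second term,
\[
t^{-2}\int_{B_t(p)}|f|\lesssim\min\{1,W(\eta/t+t^\gamma)\}\qquad(0<t\le\delta).
\]
Summing over dyadic annuli, we obtain
\[
\int_{|x-p|>\eta}\frac{|f(x)|}{|x-p|^2}\,dx\lesssim\log W+\log\frac1\delta\lesssim\lambda .
\]
Let $d=|y-p|+\eta$. The ball $B_{2d}(p)$ contributes $O(d)$ to $K*f(y)-K*f(p)$, and its complement contributes $O(\lambda d)$. The same holds at $\widetilde y$, which proves \eqref{lip}. Taking $y=z$ gives $|v_2(z)|\lesssim\lambda\eta$.

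We now apply the barrier argument to $G$. No particle can enter the layer $\{\eta\le\delta\}$, because $|\dot\eta|\le C\lambda\delta<\nu\lambda\delta=-\dot\delta$ at $\eta=\delta$. Also, $G\ge W/2$ forces $h<1$ and $\eta'>\eta$. So a pair at which $G$ first reaches $W$ satisfies the hypotheses of the lemma during a preceding time interval. There, by \eqref{lip} and \eqref{Xdot},
\[
|\dot\eta|\lesssim\lambda\eta,\qquad|\dot\eta'|\lesssim\lambda\eta',\qquad|\dot X|\lesssim\lambda(h+\eta)+(\eta')^{2\beta}.
\]
Let $g=\eta+|X|^{1+\gamma}$. Since $h^\gamma\lesssim g^\sigma$ and $g\ge\eta'/W$,
\[
\frac d{dt}\log G\lesssim\lambda+g^{\sigma-1}(\eta')^{2\beta}\le\lambda+W(\eta')^\kappa\le\lambda+1 .
\]
As $\frac d{dt}\log W=\kappa\nu\lambda$, this is a contradiction for large $\nu$.
\end{proof}

Next we bound $F$ in the much thinner layer $\{\eta<\varepsilon\}$. We use the weight $\mu=(1-\eta/\varepsilon)_+$, where $\eta$ is the height of the first point of the pair, and $\mu=0$ outside the collars.

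\begin{lemma}\label{fine}
We have $\mu F<e^\lambda$ for all pairs and all $t\ge0$.
\end{lemma}

\begin{proof}
This holds at $t=0$, and we apply the barrier argument to $\mu F$. For the pair in question, $\mu>0$ and $e^\lambda/2\le F\lesssim h^{-\gamma}$. Hence $\eta<\varepsilon\le\delta/2$ and $h\le\delta/2$, so Lemma \ref{coarse} applies. Points of $\Gamma$ within distance $\rho=c\mu\varepsilon$ of $z$ have weight at least $\mu/2$. Therefore Proposition \ref{key} applies with this $\rho$, with $R=Ce^\lambda/\mu$, and with $\Lambda\lesssim\lambda+1/\mu$.

We claim that $\Sigma\lesssim1/\mu$. By \eqref{slope}, $m\lesssim R\eta^\sigma$, and so
\[
mQ(\eta)\lesssim R\eta^\kappa\le R\varepsilon^\kappa\lesssim1/\mu .
\]
If $h^{1+\gamma}\le\eta$, then $|X_2|/h\le m+Rh^\gamma\lesssim R\eta^\sigma$, and by \eqref{Q} the second term of $\Sigma$ obeys the same bound. If $h^{1+\gamma}>\eta$, put $y=\max\{\eta,\eta'\}\le\delta$. Lemma \ref{coarse} gives $y\lesssim Wh^{1+\gamma}$, so the second term of $\Sigma$ is at most $Cy^{2\beta}/h\lesssim Wy^\kappa\le1$. This proves the claim.

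It follows that $\frac d{dt}\log F\le C\lambda+C/\mu$. The singular term is compensated by the motion of the top of the layer. Indeed, by Lemma \ref{coarse},
\[
\dot\mu=-(1-\mu)\Big(\frac{\dot\eta}\eta+\frac{\nu\lambda}\kappa\Big)\le-(1-\mu)\nu\lambda .
\]
Hence, for large $\nu$,
\[
\frac d{dt}\log(\mu F)\le C\lambda+C+(C-\nu\lambda)\frac{1-\mu}\mu<\nu\lambda=\dot\lambda,
\]
which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We apply the barrier argument to $F$ with $\mathcal B=e^{1/\varepsilon}$. By Lemma \ref{fine}, $F\le2e^\lambda<\mathcal B/2$ whenever $\eta\le\varepsilon/2$. So the first point of the pair in question lies outside $\{\eta\le\varepsilon/2\}$, and \eqref{Q} gives $\Sigma\lesssim Q(\varepsilon/2)\lesssim1/\varepsilon$. Proposition \ref{key} with $R=C\mathcal B$ and $\rho=1$ then yields
\[
\frac d{dt}\log F\le\frac C\varepsilon<\frac{\nu\lambda}{\kappa\varepsilon}=\frac d{dt}\log\mathcal B .
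\]
Thus $\Gamma(t)$ is $C\mathcal B(t)$-flat everywhere, where $\mathcal B(t)=\exp\exp(\kappa^{-1}\lambda_0e^{\nu t})$. Proposition \ref{limit} completes the proof.
\end{proof}

\section{Examples with loss of regularity}

Both examples use the fact that a positive patch drives the fluid along the wall. Let $\omega=\chi_{\Omega(t)}$. Since area is conserved, a fixed compact subset of $D$ contains half of $\Omega(t)$ at all times. The Green's function is positive, so $\Psi\ge c$ on $\{\eta=1\}$. The function $\Psi$ is superharmonic and periodic in $\xi$, so $\Psi\ge c\eta$ for $\eta\le1$. Therefore
\begin{equation}\label{slip}
v_1\ge c>0\quad\text{on the wall for all }t\ge0,
\end{equation}
where $c$ depends only on $D$ and on a lower bound for $|\Omega_0|$.

\begin{proof}[Proof of Theorem \ref{thmC}]
\textbf{Case 1}: $\beta<\gamma$. Let $D$ be a simply connected $C^{1,\beta}$ domain that coincides with $\{x_2>|x_1|^{1+\beta}\}$ near the origin. Let $\Omega_0\subset D$ be a disk touching $\partial D$. By \eqref{slip}, the contact particle reaches the origin in finite time. A $C^{1,\gamma}$ curve in $\overline D$ through the origin would be tangent to the $x_1$ axis. It would then satisfy $|x_1|^{1+\beta}\le x_2\le \mathrm{const}\cdot|x_1|^{1+\gamma}$ near the origin, which is impossible.

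\textbf{Case 2}: $\beta\ge\gamma$ and $2\beta(1+\gamma)\le1$. Increasing $\beta$ only shrinks the class of domains, so we may assume that
\[
2\beta(1+\gamma)=1 .
\]

\emph{The domain.} For a large integer $n_0$, let $\varphi$ be holomorphic in the unit disk with
\[
\varphi'(\zeta)=1+\sum_{j\ge1}n_0^{-j\beta}\zeta^{n_0^j}.
\]
Then $\varphi'$ is $C^\beta$ on the closed disk and $\operatorname{Re}\varphi'\ge1/2$. So $\varphi$ maps the disk conformally onto a $C^{1,\beta}$ domain $D$, and we can take $S(z)=\varphi(e^{iz})$. If $n_0^{-j}\le\eta\le2n_0^{-j}$ and $\zeta=e^{iz}$, one term of the series dominates:
\[
|\zeta\varphi''(\zeta)|\ge n_0^{j(1-\beta)}\Big(e^{-2}-\sum_{i\ge1}n_0^{-i(1-\beta)}-\sum_{i\ge1}n_0^ie^{-n_0^i}\Big)\ge\frac{n_0^{j(1-\beta)}}{10}.
\]
Since $\beta<1/2$, \eqref{bq} gives
\begin{equation}\label{qlow}
q(\xi,\eta)\ge c\,\eta^{2\beta-1}\qquad\text{for all $\xi$ and all small $\eta>0$.}
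\end{equation}

\emph{The patch.} Fix $f\in C_c^\infty((-2,0))$ with $0\le f\le1$ and $f(-1)=1$. Let $a$ be large, let $\ell_1$ be small depending on $a$, and put $\ell_{n+1}=\ell_n^2$. Define
\[
O_n=\Big\{(\xi,\eta):0<\eta\le a\ell_n^{1+\gamma}f\Big(\frac{\xi-\sqrt{\ell_n}}{\ell_n}\Big)\Big\},\qquad
\Omega_0=D\setminus\bigcup_{n\ge1}S(O_n).
\]
In collar coordinates $\partial\Omega_0$ is the graph of a $C^{1,\gamma}$ function. Since $\gamma\le\beta$, $\chi_{\Omega_0}$ is a single $C^{1,\gamma}$ patch. Suppose that it generates a global $C^{1,\gamma}$ patch solution. Let $O_n(t)$ be the transported sets, and let $p(t)$ be the trajectory starting at $(0,0)$. None of the constants below depends on $a$ or $n$.

\emph{Rough localization.} Consider a particle that starts in $O_n$ or at $(\sqrt{\ell_n},0)$. By \eqref{loglip}, there is $t_0>0$ such that its height stays below $\ell_n^{0.9(1+\gamma)}$ for $t\le t_0$. Let $X$ be the corrected chord from $p$ to this particle. Initially $|X|\approx\ell_n^{1/2}$, and \eqref{Xdot} gives $|\dot X|\lesssim|X|L(|X|)+\ell_n^{0.9}$. After decreasing $t_0$, the distance from the particle to $p(t)$ therefore stays in $[\ell_n^{0.6},\ell_n^{0.4}]$ for $t\le t_0$. Also, $|O_n(t)|\lesssim a\ell_n^{2+\gamma}\le\ell_n^2$.

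\emph{The velocity near $O_n$.} Fix $n$, and let $O(t)=\bigcup_{k\ge n}O_k(t)$. In \eqref{rep} with $p=p(t)$, write $V=V^{\rm I}+V^{\rm II}$, where $V^{\rm II}$ is produced by $-J\chi_{O(t)}$ and its reflection.

The field $V^{\rm I}$ has Lipschitz constant $O(1)$ in the upper half of the closed disk of radius $\ell_n^{0.4}$ about $p$. For the part produced by $J\chi_{B^+}$ this is the boundary Schauder estimate. Each $O_k(t)$ with $k<n$ lies at distance at least $\ell_k^{0.6}-\ell_k^{0.8}$ from that disk, so it contributes $O(\ell_k^{0.8})$ to the gradient, which is summable. Moreover $V_2^{\rm I}=0$ on the wall.

For the other field, $|V^{\rm II}|\lesssim|O(t)|^{1/2}\lesssim\ell_n$. Its vertical component is smaller. Let $\eta_*(t)$ be the supremum of the heights in $O(t)$. The half plane Green's function $\mathcal G(z,x)=\frac1{2\pi}\log\frac{|z-\widetilde x|}{|z-x|}$ is a decreasing function of $|x_1-\xi|$. So at heights $\eta\le\eta_*$,
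\[
|V_2^{\rm II}|\lesssim\int_0^{\eta_*}\!\!\int_{\mathbb R}|\partial_\xi\mathcal G|\,dx_1\,dx_2
=\frac1\pi\int_0^{\eta_*}\log\frac{\eta+x_2}{|\eta-x_2|}\,dx_2\lesssim\eta_* .
\]
Thus every particle of $O(t)$ has $|\dot\eta|\le C\eta_*$, and $\eta_*(t)\le a\ell_n^{1+\gamma}e^{Ct}$.

\emph{Folding.} Let $z$ and $z'$ be the particles of $\Gamma$ that start at $(\sqrt{\ell_n},0)$ and at the top $(\sqrt{\ell_n}-\ell_n,a\ell_n^{1+\gamma})$ of $O_n$. Decreasing $t_0$ once more, we have
\[
\tfrac12a\ell_n^{1+\gamma}\le\eta'\le2a\ell_n^{1+\gamma}\le\ell_n\qquad(t\le t_0).
\]
Let $X=X(z,z')$. Then $-C\ell_n\le X_1(0)<0$. By \eqref{Xdot}, \eqref{slip}, \eqref{qlow} and the identity $2\beta(1+\gamma)=1$,
\[
\dot X_1\ge c\,(\eta')^{2\beta}-C|X|-C\ell_n\ge c\,a^{2\beta}\ell_n-C|X_1|-C\ell_n .
\]
If $a$ is large, $X_1$ therefore vanishes at a time $t_n\le Ca^{-2\beta}\le t_0$. At that time $h\approx|X|=\eta'$. Since $z$ is on the wall, the tangent $e$ to $\Gamma(t_n)$ at $z$ is horizontal. Hence
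\[
\frac{|e\times(z'-z)|}{h^{1+\gamma}}\approx(\eta')^{-\gamma}\to\infty\qquad\text{as }n\to\infty .
\]
This contradicts (F1).
\end{proof}

\section{Appendix}

Here we pass from regular solutions to arbitrary patches. For small $s>0$, let $D_s$ be obtained from $D$ by removing the sets $\{\eta\le s\}$. Its boundary is analytic, and its collar maps $S(\cdot+is)$ satisfy the same bounds as $S$. So the estimates of Sections 2 and 3 hold in $D_s$ with constants independent of $s$. They provide an increasing function $R(t)$, depending only on $R_0,D,\beta,\gamma$, such that a regular solution in $D_s$ which is initially $R_0$-flat everywhere is $R(t)$-flat everywhere at time $t$.

\begin{prop}\label{limit}
Assume \eqref{cond}. Every $C^{1,\gamma}$ patch $\omega_0$ in $D$ generates a unique Yudovich solution. It is a global $C^{1,\gamma}$ patch solution, and $\|\Omega_k(t)\|_{C^{1,\gamma}}\le R(t)^C$ for a suitable $R_0$ depending on $\omega_0$.
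\end{prop}

\begin{proof}
\textbf{Existence.} Push each $\partial\Omega_k(0)$ slightly inward along a smooth transversal vector field, and mollify it. We obtain smooth domains $\Omega_k^n\Subset\Omega_k(0)$ whose boundaries converge to $\partial\Omega_k(0)$ in $C^1$, with bounded $C^{1,\gamma}$ norms. These configurations are $R_0$-flat everywhere, with $R_0$ independent of $n$. Choose $s_n\to0$ such that $\Omega_k^n\Subset D_{s_n}$.

By \cite[Theorem 1.4]{KL}, for any $\gamma'\in(0,1)$, every $C^{1,\gamma'}$ patch in a bounded $C^4$ domain generates a global $C^{1,\gamma'}$ patch solution. Taking $\gamma'>\gamma$, we get solutions $\omega_n$ in $D_{s_n}$ with initial data $\sum_k\theta_k\chi_{\Omega_k^n}$. Their patches never reach the wall, so these solutions are regular. Hence they are $R(t)$-flat at time $t$.

The velocities $u_n$ are uniformly bounded and locally uniformly log-Lipschitz. By \eqref{loglip}, forward and backward trajectories from a compact subset of $D$ remain in a compact subset for bounded times, uniformly in large $n$. So along a subsequence the flows and their inverses converge locally uniformly to area preserving maps $\Phi_t^{\pm1}$, and $\omega_n(t)\to\omega(t):=\omega_0\circ\Phi_t^{-1}$ in $L^1$. By the maximum principle and interior estimates, $u_n\to\nabla^\perp(-\Delta_D)^{-1}\omega$ locally uniformly. Thus $\omega$ is a Yudovich solution with flow $\Phi_t$.

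Fix $t$. By (F2), along a further subsequence the curves $\partial\Omega_k^n(t)$ converge in $C^1$ to curves with $C^{1,\gamma}$ norms at most $R(t)^C$. The uniform graph property in (F2) shows that the limits are simple and disjoint. The $k$-th limit bounds a domain that agrees with $\Phi_t(\Omega_k(0))$ up to a null set. Both are Jordan domains, so they coincide.

\textbf{Uniqueness.} Let $\widehat\omega$ be another Yudovich solution with the same data, with velocity $\widehat u$ and flow $\widehat\Phi_t$. The gradient of $\omega$ in $D$ is a measure bounded by arc length on $\Gamma$. For a standard mollifier $j_\epsilon$, we have on compact subsets of $D$
\[
(\partial_t+\widehat u\cdot\nabla)(j_\epsilon*\omega)(x)=\int j_\epsilon(x-y)\big(\widehat u(x)-u(y)\big)\cdot d\nabla\omega(y).
\]
Integrate this along the trajectories of $\widehat u$ that start in a compact set. Let $\epsilon\to0$, and then let the compact set exhaust $D$. As $\widehat u$ is continuous and $\widehat\Phi_t$ preserves area,
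\[
d(t):=\|\omega(t)-\widehat\omega(t)\|_{L^1}\le\int_0^t\!\!\int_{\Gamma(\tau)}|\widehat u-u|\,d\mathcal H^1\,d\tau .
\]
On a bounded interval $[0,T]$, the graph property in (F2) gives
\[
\int_\Gamma\frac{d\mathcal H^1(x)}{|x-y|}\le C_TL(\operatorname{dist}(y,\Gamma)),\qquad
|\{y\in D:\operatorname{dist}(y,\Gamma)<r\}|\le C_Tr .
\]
Apply \eqref{kernel} to $\omega-\widehat\omega$, and split the $y$ integral at $\operatorname{dist}(y,\Gamma)=d(\tau)$. This yields $d(t)\le C_T\int_0^td(\tau)L(d(\tau))\,d\tau$. By Osgood's lemma, $d\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agrawal and A. R. Nahmod, \emph{Uniqueness of the 2D Euler equation on rough domains}, arXiv:2308.12926.

\bibitem{BC} A. L. Bertozzi and P. Constantin, \emph{Global regularity for vortex patches}, Comm. Math. Phys. \textbf{152} (1993), 19--28.

\bibitem{Ch} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 517--542.

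\bibitem{De} N. Depauw, \emph{Poche de tourbillon pour Euler 2D dans un ouvert \`a bord}, J. Math. Pures Appl. \textbf{78} (1999), 313--351.

\bibitem{Du} A. Dutrifoy, \emph{On 3-D vortex patches in bounded domains}, Comm. Partial Differential Equations \textbf{28} (2003), 1237--1263.

\bibitem{HZ} Z. Han and A. Zlato\v{s}, \emph{Euler equations on general planar domains}, Ann. PDE \textbf{7} (2021); arXiv:2002.05092.

\bibitem{KL} A. Kiselev and C. Li, \emph{Global regularity and fast small scale formation for Euler patch equation in a smooth domain}, Comm. Partial Differential Equations \textbf{44} (2019), 279--308; arXiv:1806.07744.

\bibitem{KRYZ} A. Kiselev, L. Ryzhik, Y. Yao and A. Zlato\v{s}, \emph{Finite time singularity for the modified SQG patch equation}, Ann. of Math. \textbf{184} (2016), 909--948.

\bibitem{LZ} C. Lacave and A. Zlato\v{s}, \emph{The Euler equations in planar domains with corners}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 57--79.

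\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
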